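\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\LD}{\mathsf{L}\boldsymbol{\Delta}_0}

\begin{document}

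\title[Lorentzian reconstruction and Bombelli's conjecture]{Lorentzian reconstruction from random causal sets\\ and Bombelli's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the law of the random causal set sampled from a weakly distinguishing spacetime of finite volume determines that spacetime up to a smooth isometry off closed null sets. For inextendible strongly causal spacetimes the isometry is global. For inextendible distinguishing spacetimes, not even the topology is determined. These results hold in every dimension and settle Bombelli's conjecture. We also make the Lorentzian Gromov reconstruction theorem of Braun--S\"amann stable: their intrinsic and distortion convergences agree, while box convergence is strictly stronger.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Gromov's reconstruction theorem \cite{Gro}, the distances between random points identify a metric measure space. Braun--S\"amann \cite{BS} proved a Lorentzian counterpart for the bounded Lorentzian metric spaces of Minguzzi--Suhr \cite{MS}, with time separations in place of distances. Causal set theory \cite{BLMS} predicts that far less information is needed for a smooth spacetime. It should be enough to know which time separations are positive. Bombelli \cite{Bom} conjectured this for all distinguishing spacetimes of finite volume; see also Brightwell--Luczak \cite{BL} and \cite[\S1.3]{BS}.

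The closest earlier result is due to Braun \cite{Bra}. He obtains isometry for causally continuous and future chronocomplete spacetimes of a common dimension $d\geq3$. The completeness assumption is substantial: Minguzzi \cite{Min26} has since shown that chronocompleteness is equivalent to global hyperbolicity. Reconstruction from an infinite sample was proposed by Bombelli--Meyer \cite{BM} and proved by M\"uller \cite{Mue} for spatially compact Cauchy slabs. Madsen \cite{Mad} derives approximate isometries from finite samples of globally hyperbolic spacetimes with controlled geometry.

In this article we assume neither completeness nor causal continuity, and we determine exactly what the order statistics retain of a distinguishing spacetime.

\subsection{Reconstruction from chronology}

A \emph{spacetime} $(\M,g)$ is a connected, time-oriented, smooth Lorentzian manifold without boundary, of dimension $d\geq2$ and signature $(+,-,\dots,-)$. Isometries are smooth and preserve the time orientation. The chronological relation is denoted by $\ll$. If $\M$ has finite volume, $\m$ is its normalized volume measure. Primed objects belong to a second spacetime $(\M',g')$.

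\begin{definition}[Statistical equivalence]
Two spacetimes are \emph{statistically equivalent} if they have the same finite volume and, for every $k\in\N$, the matrices $(1_{\{X_i\ll X_j\}})_{i,j\leq k}$ and $(1_{\{X_i'\ll X_j'\}})_{i,j\leq k}$ have the same law. Here the $X_i$ are i.i.d.\ with law $\m$ and the $X_i'$ are i.i.d.\ with law $\m'$.
\end{definition}

For chronological spacetimes, this says precisely that Poisson processes of unit intensity produce each unlabeled finite poset with the same probability. Indeed, the law of the number of points encodes the volume. Given this number the points are i.i.d., and then all labelings of a poset are equally likely, cf.~\cite[\S II]{Bom}.

A spacetime is \emph{distinguishing} if each of the maps $x\mapsto I^+(x)$ and $x\mapsto I^-(x)$ is injective. It is \emph{weakly distinguishing} if $x\mapsto(I^-(x),I^+(x))$ is injective. \emph{Bombelli's conjecture}, as stated in \cite{BS}, asserts that statistically equivalent distinguishing spacetimes are isometric.

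Read literally, this fails for a trivial reason, since one may delete a point from a Minkowski diamond. There are two natural ways to exclude this example. One can disregard null sets, or one can require inextendibility. In the first reading the conjecture is true, even under weak distinction.

\begin{theorem}[Reconstruction from chronology]\label{Th:Main}
Let $\M$ and $\M'$ be weakly distinguishing spacetimes of finite volume, a priori of different dimensions. They are statistically equivalent if and only if there are open sets $W\subset\M$ and $W'\subset\M'$ of full measure and an isometry $\iota\colon W\to W'$ such that for all $x,y\in W$,
\begin{equation}\label{Eq:Chron}
x\ll y\text{ in }\M\quad\Longleftrightarrow\quad\iota(x)\ll\iota(y)\text{ in }\M'.
\end{equation}
\end{theorem}

In contrast to \cite{BS}, only one bit of each time separation is used, and the time separation functions may be discontinuous or infinite. Weak distinction cannot be relaxed to causality, cf.\ Example~\ref{Ex:Chain}.

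Theorem~\ref{Th:Main} follows from a statement without any global causality hypothesis. Let $S\subset\M$ be the open set of points at which strong causality holds.

\begin{theorem}[Reconstruction of the strongly causal region]\label{Th:Region}
Let $\M$ and $\M'$ be any statistically equivalent spacetimes. If $S$ and $S'$ are nonempty, then $d=d'$. If $d=d'$, there is an isometry $\iota\colon W\to W'$ with \eqref{Eq:Chron} between open subsets of full measure in $S$ and $S'$, respectively.
\end{theorem}

The link between the two theorems is Proposition~\ref{Pr:AE}: a weakly distinguishing spacetime is strongly causal almost everywhere. It follows as well that in Theorem~\ref{Th:Main} no causality assumption on $\M'$ is needed if $d=d'$.

\subsection{Global isometry and inextendibility}

The second reading of the conjecture depends on the causality condition. A \emph{full embedding} of a spacetime $\M$ into a spacetime $\NN$ is an isometry $\jmath$ onto an open subset of full measure such that $x\ll y$ in $\M$ if and only if $\jmath(x)\ll\jmath(y)$ in $\NN$. A strongly causal spacetime is \emph{maximal} if each of its full embeddings into a strongly causal spacetime is surjective. It is \emph{inextendible} if it is not isometric to a proper open subset of a connected smooth Lorentzian manifold; this last notion applies to all spacetimes.

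\begin{theorem}[Classification of strongly causal spacetimes]\label{Th:Max}
Every strongly causal spacetime $\M$ of finite volume has a full embedding into a maximal spacetime $\hat\M$, which is unique up to isometry. Two strongly causal spacetimes $\M$ and $\M'$ of finite volume are statistically equivalent if and only if $\hat\M$ and $\hat\M'$ are isometric.
\end{theorem}

Following \cite{Bra}, a spacetime is \emph{future chronocomplete} if every sequence $x_1\ll x_2\ll\cdots$ in the chronological past of some point converges.

\begin{corollary}[Global isometry]\label{Cor:Global}
Let $\M$ and $\M'$ be strongly causal and statistically equivalent. Assume each of them is inextendible, or globally hyperbolic, or future chronocomplete. Then they are isometric.
\end{corollary}

Causal continuity implies strong causality, so this contains \cite[Thm.~1.4]{Bra}. Under Bombelli's original causality hypothesis, however, inextendibility does not suffice.

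\begin{theorem}[Inextendible counterexamples]\label{Th:Counter}
In every dimension $d\geq2$ there are two inextendible distinguishing spacetimes of finite volume which are statistically equivalent but not homeomorphic.
\end{theorem}

\subsection{Stability of Gromov's reconstruction theorem}

Our probabilistic input also strengthens the theorem of Braun--S\"amann in its own nonsmooth setting. They introduce box, distortion, and intrinsic convergence, show that each implies the next, and expect all three to be equivalent \cite[\S1.2]{BS}. The definitions are recalled in Appendix~\ref{Sec:App}.

\begin{theorem}[Stable reconstruction]\label{Th:Stable}
For normalized bounded Lorentzian metric measure spaces, intrinsic convergence is equivalent to distortion convergence. It does not imply box convergence.
\end{theorem}

For constant sequences, the first assertion is the reconstruction theorem of \cite{BS}. We do not address rates of convergence.

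\subsection{Organization}

In \S\ref{Sec:Prel} we prepare the geometric and probabilistic tools. Theorems~\ref{Th:Main} and~\ref{Th:Region} are proved in \S\ref{Sec:Rec}, and Theorem~\ref{Th:Max} with its corollary in \S\ref{Sec:Max}. The counterexamples are built in \S\ref{Sec:Counter}. Appendix~\ref{Sec:App} contains the proof of Theorem~\ref{Th:Stable}.

\section{Spacetimes and their samples}\label{Sec:Prel}

\subsection{Small diamonds}

We use standard causality theory \cite{Pen,Min19}. In particular, $\ll$ is open, and $x\leq y\ll z$ or $x\ll y\leq z$ implies $x\ll z$, where $\leq$ is the causal relation. We write $I(p,q):=I^+(p)\cap I^-(q)$. Strong causality holds at $x$ if and only if the diamonds $I(p,q)$ containing $x$ form a neighborhood base of $x$.

Call an open set $U$ \emph{simple} if it is convex normal and strongly causal as a spacetime in its own right. Every point has arbitrarily small simple neighborhoods. The causal relation $\leq_U$ of such a set is a closed partial order. It holds between $x$ and $y$ precisely when $\exp_x^{-1}y$ is future causal or zero, and $x\ll_Uy$ holds precisely when this vector is future timelike.

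A \emph{small diamond} is a nonempty set $V=I(p,q)$ whose closure is a compact subset of a simple set $U$. Causal curves between points of $V$ stay in $V$. Hence $\ll$ and $\leq$ agree on $V$ with $\ll_U$ and $\leq_U$, and $S$ is the union of all small diamonds.

Let $\M$ have finite volume. For $p$ in a small diamond $V$, the function $y\mapsto\m[I(p,y)]$ is continuous on $V$, since light cones in $U$ are null sets. Moreover,
\begin{equation}\label{Eq:Strict}
\m[I(p,x)]<\m[I(p,y)]\quad\text{if }x,y\in V,\ p\ll x\leq y,\text{ and }x\neq y.
\end{equation}
Indeed, $J^-(x)\cap V$ is closed in $V$ and does not contain $y$, so $I(p,y)\setminus J^-(x)$ is open and nonempty.

\subsection{Volume coordinates}

We keep assuming finite volume and set
\[
\D(x,y):=\m[I^-(x)\mathbin\triangle I^-(y)]+\m[I^+(x)\mathbin\triangle I^+(y)],\qquad f_\chi(y):=\int_{I^-(y)}\chi\,\rd\m.
\]
If $p\ll x\ll q$ and $\D(x,y)<\min\{\m[I(p,x)],\m[I(x,q)]\}$, then $I^-(y)$ meets $I(p,x)$ and $I^+(y)$ meets $I(x,q)$, so $y\in I(p,q)$. Therefore,
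\begin{equation}\label{Eq:Dconv}
x\in S\text{ and }\D(x,y_n)\to0\quad\Longrightarrow\quad y_n\to x.
\end{equation}

The next lemma is an integrated variant of the light signal coordinates of Hawking--King--McCarthy \cite{HKM}. It replaces their theorem and Malament's \cite{Mal} in our proof, and it includes dimension two.

\begin{lemma}[Volume coordinates]\label{Le:Chart}
Let $V$ be a small diamond and $x\in V$.
\begin{enumerate}
\item[(i)] If $k\geq0$ and $\chi\in C_c^k(V\setminus\{x\})$, then $f_\chi$ is of class $C^{k+1}$ near $x$.
\item[(ii)] There are $\chi_1,\dots,\chi_d\in C_c^\infty(V\setminus\{x\})$ such that $(f_{\chi_1},\dots,f_{\chi_d})$ is a smooth chart around $x$.
\item[(iii)] We have $\m[\{y:\D(x,y)\leq r\}]=O(r^d)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a partition of unity allows us to assume that $\chi$ is supported close to a point $z_*\in V\setminus\{x\}$. If $z_*$ is not on the past light cone of $x$, the truth value of $z\ll y$ is constant near $(z_*,x)$, and $f_\chi$ is constant near $x$.

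Otherwise, near $(z_*,x)$ the relation $z\ll y$ means $\sigma(z,y)>0$, where $\sigma(z,y):=g(\exp_y^{-1}z,\exp_y^{-1}z)$. Recall that $\rd_z\sigma=-2g(\exp_z^{-1}y,\cdot)$ and $\rd_y\sigma=-2g(\exp_y^{-1}z,\cdot)$. Take coordinates $z=(z^0,\bar z)$ around $z_*$ with $\partial_0$ future timelike, so that $\partial_{z^0}\sigma<0$. By the implicit function theorem, the relation becomes $z^0<h(\bar z,y)$ with $h$ smooth. If $\varrho$ is the smooth positive density of $\m$, then
\[
\rd f_\chi(y)=\int(\chi\varrho)(h(\bar z,y),\bar z)\,\rd_yh(\bar z,y)\,\rd\bar z.
\]
The right-hand side is of class $C^k$, on a neighborhood of $x$ which does not depend on $k$. This proves (i).

The covector $\rd_yh(\bar z_*,x)$ is a nonzero multiple of $g(\exp_x^{-1}z_*,\cdot)$. If $\chi\geq0$, $\chi(z_*)>0$, and the support of $\chi$ shrinks to $z_*$, the direction of $\rd f_\chi(x)$ tends to the direction of this covector. Null covectors span $T_x^*\M$, whence (ii).

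For small $r$, the set in (iii) lies in the domain of this chart by \eqref{Eq:Dconv}. Since $|f_\chi(x)-f_\chi(y)|\leq\|\chi\|_\infty\D(x,y)$, it lies in a coordinate ball of radius $O(r)$.
\end{proof}

\subsection{Failure of strong causality}

Finite volume is not needed in this subsection. Write $y\leadsto z$ if $(y,z)$ lies in the closure of $\ll$. By openness of $\ll$,
\begin{equation}\label{Eq:Leads}
p\ll y\leadsto z\ll q\quad\Longrightarrow\quad p\ll q.
\end{equation}
The following observation is classical, cf.~\cite[\S4]{Pen}.

\begin{lemma}[Almost closed curves]\label{Le:Almost}
Let $U$ be simple, $x\in U\setminus S$, and $K\subset U$ a compact neighborhood of $x$. There are $y,z\in\partial K$ with $z\leq_Ux\leq_Uy$ and $y\leadsto z$.
\end{lemma}

\begin{proof}
Let $p_n\ll x\ll q_n$ be interior points of $K$ converging to $x$. The diamond $I(p_n,q_n)$ is not small, so some timelike curve from $p_n$ to $q_n$ leaves $K$. Let $y_n$ and $z_n$ be its first and last point on $\partial K$. Any accumulation point of $(y_n,z_n)$ has the stated properties.
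\end{proof}

Below, $\eta$ is the Minkowski metric on $\R^d$, $e_0$ is the first standard basis vector, and $|\cdot|$ is the Euclidean norm.

\begin{lemma}[Volume of short diamonds]\label{Le:Lower}
Let $c$ be a future timelike curve of unit speed with $c(0)=x$. Then $\liminf_{r\downarrow0}r^{-d}\,\vol_g[I(c(-r),c(r))]$ is positive. It is infinite if $x\notin S$.
\end{lemma}

\begin{proof}
Use normal coordinates at $x$ with $\dot c(0)=e_0$. Suppose $p_r/r\to a$ and $q_r/r\to b$, where $b-a$ is future timelike. Straight segments show that every compact subset of the Minkowski diamond with tips $a$ and $b$ lies in $r^{-1}I(p_r,q_r)$ for small $r$. Thus, with a dimensional constant $c_d>0$,
\begin{equation}\label{Eq:Blow}
\liminf_{r\downarrow0}r^{-d}\,\vol_g[I(p_r,q_r)]\geq c_d\,\eta(b-a,b-a)^{d/2}.
\end{equation}
This gives the first claim. If $x\notin S$, take $y=\exp_x\xi$ and $z$ from Lemma~\ref{Le:Almost}. Since $z\leq x\ll c(r)$, \eqref{Eq:Leads} yields $I^-(y)\subset I^-(c(r))$. So $I(c(-r),c(r))$ contains $I(c(-r),\exp_x(Nr\xi))$ whenever $0<Nr\leq1$. By \eqref{Eq:Blow}, the lower limit is at least $c_d(1+2N\eta(e_0,\xi))^{d/2}$ for every $N>0$. As $\eta(e_0,\xi)>0$, it is infinite.
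\end{proof}

For future or past distinguishing spacetimes, $S$ is dense by Parrikar--Surya \cite[Claim~8]{PS}. We need full measure, and we need it under weak distinction.

\begin{proposition}[Strong causality almost everywhere]\label{Pr:AE}
If $\M$ is weakly distinguishing, every smooth timelike curve meets $\M\setminus S$ for at most countably many parameters. In particular, $\M\setminus S$ is a closed null set.
\end{proposition}

\begin{proof}
The second claim follows from the first by Fubini's theorem. Note that $\M$ is chronological, because all points of a closed timelike curve have the same past and future.

Let $c$ be future timelike with unit speed and suppose $Z:=c^{-1}(\M\setminus S)$ is uncountable. Then some point of $Z$, say $0$, is an accumulation point of $Z$ from both sides. We will find a point other than $x:=c(0)$ with the same past and future as $x$.

Identify the tangent spaces along $c$ with $\R^d$ by a smooth orthonormal frame with $e_0=\dot c$. Put $E_r:=\exp_{c(r)}$ and use the normal coordinates given by $E_0$. Let $\delta>0$ be small. From now on, $r\in Z$ and $|r|\leq\delta^2$. Implicit constants do not depend on $\delta$ or $r$.

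Apply Lemma~\ref{Le:Almost} at $c(r)$ with $K=E_r(\{|\xi|\leq\sqrt2\,\delta\})$. The resulting points cannot satisfy $z\ll y$, for together with $y\leadsto z$ this would produce a closed timelike curve. So the causal geodesics from $z$ to $c(r)$ and from $c(r)$ to $y$ form one unbroken null geodesic. In other words, there is a null vector $\ell_r$ with $\eta(\ell_r,e_0)=1$ such that $\gamma_r(s):=E_r(s\ell_r)$ obeys
\begin{equation}\label{Eq:Loop}
\gamma_r(\delta)\leadsto\gamma_r(-\delta).
\end{equation}
Set $\theta_r:=\eta(\ell_0,\ell_r)=|\ell_r-\ell_0|^2/2$.

For $|s|,|t|\leq\delta$, consider the coordinate segment from $a:=\gamma_0(s)=s\ell_0$ to $b:=\gamma_r(t)$. Smooth dependence of $E_r$ on $r$ gives $b=t\ell_r+re$ with $e=e_0+O(\delta)$. Hence
\[
\eta(b-a,b-a)=-2st\,\theta_r+2r(t-s)+O(\delta^2|r|),\qquad|a\wedge b|^2=O(\delta^4\theta_r+\delta^2r^2).
\]
At a point $\xi$ of the chart, $g_\xi-\eta$ is $O(|\xi|^2)$, and it annihilates $\xi$ by the Gauss lemma. Thus $(g_\xi-\eta)(w,w)=O(|\xi\wedge w|^2)$ for every vector $w$. On our segment $\xi\wedge(b-a)=a\wedge b$. If $\delta$ is fixed small enough, we therefore have along the whole segment
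\begin{equation}\label{Eq:Segment}
g_\xi(b-a,b-a)\geq-2st\,\theta_r+2r(t-s)-\tfrac1{10}(\delta^2\theta_r+\delta|r|).
\end{equation}
If the right-hand side is positive and $|t-s|\geq\delta/2$, the segment is timelike, and it is future directed exactly when $t>s$.

First choose $s=-t=\pm\delta$. If $\delta\theta_r>3|r|$, then \eqref{Eq:Segment} gives both $\gamma_0(-\delta)\ll\gamma_r(\delta)$ and $\gamma_r(-\delta)\ll\gamma_0(\delta)$. By \eqref{Eq:Loop} for $0$ and $r$ and openness of $\ll$, there would be a closed timelike curve. Hence $\delta\theta_r\leq3|r|$. In particular, $\ell_r\to\ell_0$ as $r\to0$.

Next choose $s=\delta/10$, $t=\delta$, and $r>0$. The right-hand side of \eqref{Eq:Segment} equals $(17\delta r-3\delta^2\theta_r)/10$, which is now known to be positive. So $\bar x:=\gamma_0(\delta/10)$ satisfies $\bar x\ll\gamma_r(\delta)$ for all $r>0$.

Since $x\leq\bar x$, we have $I^+(\bar x)\subset I^+(x)$ and $I^-(x)\subset I^-(\bar x)$. If $x\ll q$, then for small positive $r\in Z$,
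\[
\bar x\ll\gamma_r(\delta)\leadsto\gamma_r(-\delta)\leq c(r)\ll q.
\]
If $p\ll\bar x$, then $p\ll\gamma_0(\delta)$, and for negative $r\in Z$ close to $0$,
\[
p\ll\gamma_r(\delta)\leadsto\gamma_r(-\delta)\leq c(r)\ll x.
\]
By \eqref{Eq:Leads}, $I^\pm(\bar x)=I^\pm(x)$. This contradicts weak distinction.
\end{proof}

\subsection{Matrix laws and couplings}

A \emph{kernel space} $(\X,\mu,w)$ is a Polish space with a Borel probability measure and a Borel function $w\colon\X^2\to[0,1]$. Its \emph{matrix laws} are the laws of $(w(X_i,X_j))_{i,j\leq k}$, $k\in\N$, for i.i.d.\ points $X_i$ of law $\mu$.

Part (ii) below is a known uniqueness theorem for exchangeable arrays and for graph and poset limits \cite{Kal,BCL,Jan}. Part (i) is analogous to the $L^1$-convergence towards $\{0,1\}$-valued graphons \cite{Jan13}. We include a proof, based on the random anchor points of Borgs--Chayes--Lov\'asz \cite{BCL}.

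\begin{proposition}[From matrix laws to couplings]\label{Pr:Kernel}
\leavevmode
\begin{enumerate}
\item[(i)] If all matrix laws of $(\X_n,\mu_n,w_n)$ converge narrowly to those of $(\X,\mu,w)$, there are couplings $\pi_n$ of $\mu$ and $\mu_n$ with
\[
\int|w(x,y)-w_n(x',y')|\,\rd\pi_n(x,x')\,\rd\pi_n(y,y')\to0.
\]
\item[(ii)] If $(\X,\mu,w)$ and $(\X',\mu',w')$ have the same matrix laws, some coupling $\pi$ of $\mu$ and $\mu'$ satisfies $w(x,y)=w'(x',y')$ for $\pi^{\otimes2}$-a.e.\ $(x,x',y,y')$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in\X^k$ define $F_z=(s,r)\colon\X\to[0,1]^k\times[0,1]^k$ by
\[
s_i(x):=w(x,z_i),\qquad r_i(x):=\int|w(a,x)-w(a,z_i)|\,\rd\mu(a),
\]
and let $\nu_z:=(F_z)_\sharp\mu$. Define $F^n_z$ and $\nu^n_z$ likewise on $\X_n$. We equip the probability measures on $[0,1]^{2k}$ with the $1$-Wasserstein distance.

Let $Z$ and $Z^n$ have laws $\mu^{\otimes k}$ and $\mu_n^{\otimes k}$. We claim that $\nu^n_{Z^n}\to\nu_Z$ in law. Draw $2N$ further independent points. Replace $\mu$ in the definition of $r$ by the empirical measure of the first $N$, and in the push-forward by the empirical measure of the last $N$. The resulting measure is a continuous function of the sampled matrix of size $k+2N$, and this function is the same for all kernel spaces. Its expected distance from $\nu_Z$ tends to $0$ as $N\to\infty$, uniformly over all kernel spaces, by the variance bound for means of bounded variables and compactness of the cube. The claim follows.

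Fix $\varepsilon>0$ and define continuous functions with values in $[0,1]$ by
\[
\vartheta_i(r):=\frac{(2\varepsilon-r_i)^+}{\max\{\varepsilon,\sum_j(2\varepsilon-r_j)^+\}},\qquad\Phi((s,r),(\tilde s,\tilde r)):=\sum_i\vartheta_i(\tilde r)\,s_i.
\]
Outside the closed set $C:=\{(s,r):\min_ir_i\geq\varepsilon\}$, the $\vartheta_i$ add up to one. Also $\vartheta_i(r)=0$ unless $r_i<2\varepsilon$. Integrating first in $x$, we get in every kernel space
\begin{equation}\label{Eq:Anchor}
\int|w(x,y)-\Phi(F_z(x),F_z(y))|\,\rd\mu^{\otimes2}(x,y)\leq2\varepsilon+\nu_z[C].
\end{equation}
Since $L^1(\mu)$ is separable, for $\mu$-a.e.\ $y$ the function $w(\cdot,y)$ lies in the support of its own law. By dominated convergence, the expectation of $\nu_Z[C]$ thus tends to $0$ as $k\to\infty$. Fix $k$ and $z$ such that $\nu_z[C]<\varepsilon$ and $\nu_z$ lies in the support of the law of $\nu_Z$. By the claim, there are $z^n\in\X_n^k$ with $\nu^n_{z^n}\to\nu_z$. In particular, $\nu^n_{z^n}[C]<\varepsilon$ for large $n$. By disintegration, optimal couplings of $\nu_z$ and $\nu^n_{z^n}$ lift to couplings $\pi_n$ of $\mu$ and $\mu_n$ with $\int|F_z(x)-F^n_{z^n}(x')|\,\rd\pi_n\to0$. By \eqref{Eq:Anchor} and uniform continuity of $\Phi$, the upper limit of the integrals in (i) is at most $6\varepsilon$. A diagonal argument proves (i).

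For (ii), apply (i) to a constant sequence. The couplings of $\mu$ and $\mu'$ form a narrowly compact set. The integral in (i) is continuous on this set: approximating $w$ and $w'$ in $L^1$ by bounded continuous functions causes an error which is small uniformly in the coupling. So the infimum $0$ is attained.
\end{proof}

\section{The reconstruction theorem}\label{Sec:Rec}

Let $\M$ and $\M'$ be statistically equivalent. By Proposition~\ref{Pr:Kernel}, there is a coupling $\pi$ of $\m$ and $\m'$ such that $x\ll y$ is equivalent to $x'\ll y'$ for $\pi^{\otimes2}$-a.e.\ $(x,x',y,y')$. We call such a coupling \emph{chronological} and fix any one.

Define $G\subset\M\times\M'$ as the set of all $(x,x')$ such that, for both signs,
\[
I^\pm(x)\times\M'=\M\times I^\pm(x')\quad\text{up to a $\pi$-null set}.
\]
By Fubini's theorem, $G$ is Borel and $\pi[G]=1$. So both projections of $G$ are dense. For \emph{all} $(x,x'),(y,y')\in G$, the definition gives
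\begin{equation}\label{Eq:G}
\m[I(x,y)]=\m'[I(x',y')],\qquad\D(x,y)=\D'(x',y'),\qquad x\ll y\Leftrightarrow x'\ll y'.
\end{equation}
The last property follows from the first, as $x\ll y$ if and only if $\m[I(x,y)]>0$.

We show in three steps that $G$ matches $S$ with $S'$, that it contains certain limits of its points, and that it is locally the graph of an isometry.

\begin{lemma}[Step A]\label{Le:A}
If $S\neq\emptyset$, then $d\leq d'$. If $d=d'$, then $\pi[S\times(\M'\setminus S')]=0$.
\end{lemma}

\begin{proof}
Fix a smooth future timelike unit vector field on $\M'$, and let $c$ be its integral curve with $c(0)=x'$. The Borel function $t:=\m'[I^-(\cdot)]-\m'[I^+(\cdot)]$ is nondecreasing along integral curves. Monotone functions are differentiable almost everywhere. So by Fubini's theorem, $\m'$-a.e.\ $x'$ satisfies
\[
\varepsilon_n:=t(c(1/n))-t(c(-1/n))=O(1/n).
\]
Let $(x,x')\in G$ with such an $x'$ and with $x\in S$. Every point $y'$ of the diamond $\Delta_n:=I(c(-1/n),c(1/n))$ obeys $\D'(x',y')\leq\varepsilon_n$. By \eqref{Eq:G} and Lemma~\ref{Le:Chart}(iii),
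\[
\m'[\Delta_n]=\pi[G\cap(\M\times\Delta_n)]\leq\m[\{y:\D(x,y)\leq\varepsilon_n\}]=O(n^{-d}).
\]
Lemma~\ref{Le:Lower} forces $d\leq d'$, and it forces $x'\in S'$ if $d=d'$. This applies to $\pi$-a.e.\ point of $S\times\M'$, a set of positive measure if $S\neq\emptyset$.
\end{proof}

The sets $I^\pm(x)$ need not depend continuously on $x$, so $G$ is not obviously closed even locally. The next lemma substitutes for causal continuity.

\begin{lemma}[Step B]\label{Le:B}
Let $V\subset\M$ and $V'\subset\M'$ be small diamonds, and let $(x,x')\in V\times V'$ lie in the closure $\overline G$. Assume there is $(p,p')\in G\cap(V\times V')$ with $p\ll x$ or $x\ll p$. Then $(x,x')\in G$.
\end{lemma}

\begin{proof}
By time duality, assume $p\ll x$. Let $(x_n,x_n')\in G$ converge to $(x,x')$. The functions $\beta:=\m[I(p,\cdot)]$ and $\beta':=\m'[I(p',\cdot)]$ are continuous on $V$ and $V'$. Thus \eqref{Eq:G} gives $\beta'(x')=\beta(x)>0$. In particular $p'\ll x'$, so the situation is symmetric in $\M$ and $\M'$.

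Let $K\subset V$ be a compact neighborhood of $x$. By \eqref{Eq:Strict} and compactness, there is $\varepsilon>0$ with
\begin{equation}\label{Eq:Gap}
\beta(y)\geq\beta(x)+\varepsilon\quad\text{for all }y\in\partial K\text{ with }x\leq y.
\end{equation}
Let $(q,q')\in G$ with $x'\ll q'$. We claim $x\ll q$. The set of points in $V'\cap I(x',q')$ at which $\beta'<\beta(x)+\varepsilon$ is open and nonempty. Choose $(q_1,q_1')\in G$ with $q_1'$ in this set. Then $q_1\ll q$, and $x_n\ll q_1$ for large $n$.

Suppose $q_1\notin K$. Then timelike curves from $x_n$ to $q_1$ meet $\partial K$ in points $y_n$, and
\[
\beta(y_n)\leq\beta(q_1)=\beta'(q_1')<\beta(x)+\varepsilon.
\]
An accumulation point of $(y_n)$ violates \eqref{Eq:Gap}. Hence $q_1\in V$. As $\leq$ is closed on $V$, we get $x\leq q_1\ll q$, which proves the claim.

By symmetry, $x\ll q$ is equivalent to $x'\ll q'$ for every $(q,q')\in G$. This is the condition on futures in the definition of $G$. Furthermore, we found a pair $(q_1,q_1')\in G\cap(V\times V')$ with $x'\ll q_1'$, hence with $x\ll q_1$. The time-dual argument, with this pair in place of $(p,p')$, yields the condition on pasts.
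\end{proof}

\begin{proposition}[Step C]\label{Pr:C}
The set $G\cap(S\times S')$ is the graph of an isometry $\iota\colon W\to W'$ between open sets $W\subset S$ and $W'\subset S'$.
\end{proposition}

\begin{proof}
By \eqref{Eq:Dconv} and \eqref{Eq:G}, this set is the graph of a bijection $\iota\colon W\to W'$ between some subsets. Fix $x\in W$ and small diamonds $V_0=I(p_0,q_0)$ around $x$ and $V_0'=I(p_0',q_0')$ around $x':=\iota(x)$.

Choose $(p_1,p_1')\in G$ with $p_1'\in I(p_0',x')$. Then $p_1\ll x$, so we can choose $(p,p')\in G$ with $p\in I(p_0,x)\cap I(p_1,x)$. This pair lies in $V_0\times V_0'$ by \eqref{Eq:G}. Dually, there is $(q,q')\in G\cap(V_0\times V_0')$ with $x\ll q$. The small diamonds $V:=I(p,q)$ and $V':=I(p',q')$ have compact closures in $V_0$ and $V_0'$. For $(y,y')\in G$, we have $y\in V$ if and only if $y'\in V'$.

Given $y\in V$, take any sequence $(y_n,y_n')\in G$ with $y_n\to y$. Eventually $y_n'\in V'$. Every accumulation point $y'$ of $(y_n')$ lies in $V_0'$, and Lemma~\ref{Le:B} gives $(y,y')\in G$. Therefore $V\subset W$ and $\iota$ is continuous on $V$. By symmetry, $\iota\colon V\to V'$ is a homeomorphism. It preserves $\ll$ in both directions. It sends $\m|_V$ to $\m'|_{V'}$, since $\pi[G]=1$.

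Assume $\iota$ is of class $C^k$ on $V$, where $k\geq0$. Given $y\in V$, let $(f_{\chi_i'})_i$ be a chart around $\iota(y)$ from Lemma~\ref{Le:Chart}(ii), applied in $V'$. The properties just established yield
\[
f_{\chi_i'}\circ\iota=f_{\chi_i'\circ\iota}\quad\text{on }V.
\]
As $\chi_i'\circ\iota\in C_c^k(V\setminus\{y\})$, the right-hand side is of class $C^{k+1}$ near $y$ by Lemma~\ref{Le:Chart}(i). By induction $\iota$ is smooth, and so is its inverse.

Since $\iota$ preserves the chronological relations of small diamonds, $\rd\iota$ maps future timelike vectors into the closed future cone. The same holds for its inverse. Hence $\rd\iota$ maps future cones onto future cones, and $\iota^*g'=\lambda g$ for a positive function $\lambda$. The total volumes agree, so $\iota$ preserves the unnormalized volume measures. This gives $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Region}]
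Apply Lemma~\ref{Le:A} in both directions. If $S$ and $S'$ are nonempty, then $d=d'$. If $d=d'$, then $\pi[G\cap(S\times S')]=\m[S]=\m'[S']$. So the sets $W$ and $W'$ of Proposition~\ref{Pr:C} have full measure in $S$ and $S'$. Property \eqref{Eq:Chron} is part of \eqref{Eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
A map $\iota$ as in the statement preserves volume and almost surely preserves the sampled matrices, so the spacetimes are statistically equivalent. The converse follows from Proposition~\ref{Pr:AE} and Theorem~\ref{Th:Region}.
\end{proof}

\begin{remark}[Large samples]
Bombelli \cite[\S III]{Bom} also predicted that his distance between the laws of unlabeled $n$-point samples tends to its maximal value $1$ for different geometries. Consider two weakly distinguishing spacetimes of equal finite volume which admit no map $\iota$ as in Theorem~\ref{Th:Main}. Some poset with $k$ elements then has different probabilities in the two. The proportion of $k$-subsets of an $n$-point sample inducing this poset is independent of the labels and has variance $O(1/n)$. Hence the total variation distance of the two laws tends to $1$, which is equivalent to his prediction.
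\end{remark}

\section{Maximal spacetimes}\label{Sec:Max}

We wish to glue $\M$ and $\M'$ along $\iota$. As for the maximal Cauchy developments of Choquet-Bruhat--Geroch \cite{CBG}, the difficulty is the Hausdorff property, which amounts to closedness of $G$. The Lorentz group is not compact, so we must handle points at which $\rd\iota$ might blow up.

\subsection{Closedness of the graph}

\begin{proposition}[Closed graph]\label{Pr:Closed}
In the setting of \S\ref{Sec:Rec}, assume $\M$ and $\M'$ are strongly causal. Then $G$ is closed in $\M\times\M'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Pr:C}, $G$ is the graph of $\iota\colon W\to W'$. Consider the following assertion about a vector $\xi\in T_xW$.
\begin{itemize}
\item[$(*)$] If $\gamma(s):=\exp_x(s\xi)$ and $\gamma'(s):=\exp_{\iota(x)}(s\,\rd\iota\,\xi)$ are defined on $[0,1]$ in $\M$ and $\M'$, then $(\gamma(1),\gamma'(1))\in G$.
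\end{itemize}

\emph{Step 1: $(*)$ holds for timelike $\xi$.} As long as $\gamma$ has stayed in $W$, we have $\iota\circ\gamma=\gamma'$. Suppose $s_*\in(0,1]$ is the first parameter with $\gamma(s_*)\notin W$. Then $(\gamma(s_*),\gamma'(s_*))\in\overline G$. Lemma~\ref{Le:B} applies with $(p,p')=(\gamma(s),\gamma'(s))$ for $s$ slightly below $s_*$. It gives $\gamma(s_*)\in W$, a contradiction.

\emph{Step 2: bounded differentials.} Suppose $x_n\in W$ and $(x_n,\iota(x_n))\to(x,x')$. Suppose also that $\xi_n\in T_{x_n}\M$ converge to a future timelike vector $\xi$ and that $\rd\iota\,\xi_n$ converges. We claim $(x,x')\in G$. Take small diamonds $V\ni x$ and $V'\ni x'$. For small $\delta>0$ and large $n$, the pair
\[
(p_n,p_n'):=\big(\exp_{x_n}(-\delta\xi_n),\exp_{\iota(x_n)}(-\delta\,\rd\iota\,\xi_n)\big)
\]
is defined and lies in $V\times V'$. It belongs to $G$ by Step 1. Since $p_n\to\exp_x(-\delta\xi)\ll x$, Lemma~\ref{Le:B} proves the claim.

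\emph{Step 3: $(*)$ holds for all $\xi$.} Suppose $s_*$ is as in Step 1. Parallel transport a future timelike vector along $\gamma$ and its image under $\rd\iota$ along $\gamma'$. The two fields correspond under $\rd\iota$ on $[0,s_*)$ and have timelike limits at $s_*$. Step 2 gives the same contradiction as before.

\emph{Step 4: unbounded differentials do not occur.} Let $x_n\in W$ and $(x_n,\iota(x_n))\to(x,x')$. Fix smooth future timelike unit vector fields $T$ and $T'$, and define $\alpha_n\geq0$ by $\cosh\alpha_n=g'(\rd\iota\,T(x_n),T')$. If $(\alpha_n)$ has a bounded subsequence, Step 2 gives $(x,x')\in G$. It remains to rule out $\alpha_n\to\infty$.

Write $\rd\iota\,T=\cosh\alpha_n\,T'+\sinh\alpha_n\,N_n'$ at $x_n$, where $N_n'$ is a unit vector orthogonal to $T'$. Then $N_n:=\rd\iota^{-1}(\sinh\alpha_n\,T'+\cosh\alpha_n\,N_n')$ is a unit vector orthogonal to $T$. Complete $T,N_n$ to an orthonormal basis by vectors $e_{n,i}$, $1\leq i\leq d-2$. The images $e_{n,i}':=\rd\iota\,e_{n,i}$ complete $T',N_n'$ to an orthonormal basis. The null vectors $k_n:=T+N_n$ and $\ell_n:=T-N_n$ and their primed analogs satisfy
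\[
\rd\iota\,k_n=\mathrm e^{\alpha_n}k_n',\qquad\rd\iota\,\ell_n=\mathrm e^{-\alpha_n}\ell_n'.
\]
Along a subsequence both bases converge. We denote limits by dropping the index $n$. For $u,v\in\R$ and $w\in\R^{d-2}$,
\[
\rd\iota\Big(u\ell_n+\mathrm e^{-\alpha_n}vk_n+\sum_iw_ie_{n,i}\Big)=\mathrm e^{-\alpha_n}u\ell_n'+vk_n'+\sum_iw_ie_{n,i}'.
\]
Fix a small $\delta>0$. For $|u|,|v|,|w|\leq\delta$ and large $n$, the exponentials of both vectors exist. Step 3 and passage to the limit give
\begin{equation}\label{Eq:HH}
(h(u,w),h'(v,w))\in\overline G\quad\text{whenever }|u|,|v|,|w|\leq\delta,
\end{equation}
where $h(u,w):=\exp_x(u\ell+\sum_iw_ie_i)$ and $h'(v,w):=\exp_{x'}(vk'+\sum_iw_ie_i')$. We may assume that $h'$ is injective with values in a small diamond $V'$. The point of \eqref{Eq:HH} is that $v$ can be chosen independently of $u$.

Near $x$, the map $h$ parametrizes a hypersurface whose tangent space at $x$ is $\ell^\perp$. This hypersurface is transverse to $T$. Since $W$ is open, we can move $x_n$ slightly to points $a_n\in W$ off the hypersurface, such that still $(a_n,\iota(a_n))\to(x,x')$. Following the flow of $T$ from $a_n$ leads to points $h(u_n,w_n)$ with $(u_n,w_n)\to0$. Along a subsequence, either always $a_n\ll h(u_n,w_n)$ or always $h(u_n,w_n)\ll a_n$.

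In the first case, use \eqref{Eq:HH} to approximate $(h(u_n,w_n),h'(-\delta,w_n))$ by points of $G$. By \eqref{Eq:G} and closedness of $\leq$ on $V'$, we get $\iota(a_n)\leq h'(-\delta,w_n)$ for large $n$. In the limit, $x'\leq h'(-\delta,0)$. But $h'(-\delta,0)$ differs from $x'$ and lies in its causal past. This contradicts antisymmetry of $\leq$ on $V'$. In the second case, the choice $v=\delta$ leads to the dual contradiction.
\end{proof}

\subsection{Gluing}

\begin{lemma}[Unions]\label{Le:Union}
Let $\NN$ be a Hausdorff time-oriented Lorentzian manifold, not assumed second countable. Let it be covered by open sets $\NN_i$, each a strongly causal spacetime. Assume that for all $i,j$, the set $\NN_i\cap\NN_j$ has full measure in $\NN_j$ and the chronological relations of $\NN_i$ and $\NN_j$ agree on it. Then $\NN$ is a strongly causal spacetime, and all inclusions $\NN_i\subset\NN$ are full embeddings.
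\end{lemma}

\begin{proof}
Each $\NN_i$ is dense, so $\NN$ is connected and separable. Let $a,b\in\NN_i$ be joined by a future timelike curve in $\NN$. Cut the curve into finitely many pieces, each contained in a member of the cover. Chronological relations are open, so the cut points can be moved into the dense set $\NN_i$ while consecutive points stay related in the respective members. By hypothesis they are then related in $\NN_i$. Hence $a\ll b$ in $\NN_i$.

Let $K\subset\NN_i$ be a compact neighborhood of a point $x$. Choose a diamond of $\NN_i$ which contains $x$ and lies in $K$. The diamond of $\NN$ with the same tips lies in $K$ as well, because its part outside $K$ is open and misses $\NN_i$. So $\NN$ is strongly causal, and the diamonds with tips in a countable dense set form a countable base. Thus countably many $\NN_j$ cover $\NN$, and each $\NN_i$ has full measure.
\end{proof}

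\begin{proof}[Proof of Theorem~\ref{Th:Max}]
Let $\M$ and $\M'$ be strongly causal and statistically equivalent. Glue them along $\iota$. The result is Hausdorff by Proposition~\ref{Pr:Closed}. By Lemma~\ref{Le:Union}, it is a strongly causal spacetime into which both embed fully. If both are maximal, they are therefore isometric. Full embeddings imply statistical equivalence, so it only remains to construct $\hat\M$.

For a full embedding $\jmath\colon\M\to\NN$ with $\NN$ strongly causal and for $x\in\NN$, put
\[
\sigma_\jmath(x):=(1_{I^-(x)}\circ\jmath,1_{I^+(x)}\circ\jmath)\in L^1(\m)^2.
\]
The map $\sigma_\jmath$ is injective by \eqref{Eq:Dconv}, and $\sigma_\jmath\circ\jmath=\sigma_{\mathrm{Id}}$. Let $\hat\M\subset L^1(\m)^2$ be the union of the images of all these maps.

For two such embeddings $\jmath$ and $\jmath'$, the coupling $(\jmath,\jmath')_\sharp\m$ is chronological. Its set $G$ is exactly $\{(x,x'):\sigma_\jmath(x)=\sigma_{\jmath'}(x')\}$. By Propositions~\ref{Pr:C} and~\ref{Pr:Closed}, the transition map $\sigma_{\jmath'}^{-1}\circ\sigma_\jmath$ is an isometry between open sets of full measure, satisfies \eqref{Eq:Chron}, and has closed graph. Hence $\hat\M$ carries the structure of a Hausdorff time-oriented Lorentzian manifold for which every $\sigma_\jmath$ is an isometry onto an open set. By Lemma~\ref{Le:Union}, $\hat\M$ is a strongly causal spacetime and every $\sigma_\jmath$ is a full embedding.

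In particular, each $x\in\hat\M$ equals the pair $(1_{I^-(x)}\circ\sigma_{\mathrm{Id}},1_{I^+(x)}\circ\sigma_{\mathrm{Id}})$ formed in $\hat\M$. If $\phi\colon\hat\M\to\NN$ is a full embedding with $\NN$ strongly causal, then $\jmath:=\phi\circ\sigma_{\mathrm{Id}}$ therefore obeys $\sigma_\jmath\circ\phi=\mathrm{Id}$. As $\sigma_\jmath$ is injective, $\phi$ is surjective. So $\hat\M$ is maximal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Global}]
It suffices to see that each hypothesis gives $\M=\hat\M$. This is clear for inextendibility. In the other two cases, let $x\in\hat\M$. By density, there are $x^+\in\M\cap I^+(x)$ and a sequence $x_1\ll x_2\ll\cdots$ in $\M\cap I^-(x)$ converging to $x$. The relations $x_n\ll x_{n+1}\ll x^+$ hold in $\M$ too. By global hyperbolicity or by future chronocompleteness, the sequence has an accumulation point in $\M$. This point must be $x$.
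\end{proof}

\section{Counterexamples}\label{Sec:Counter}

Our starting point is the classical slit cylinder, which is distinguishing but not strongly causal \cite[\S6.4]{HE}. Malament \cite{Mal} used a relative of it to show that one-sided distinction is insufficient in his theorem. We reglue it by an interval exchange along the set where strong causality fails. A conformal factor then makes both versions inextendible.

\begin{proof}[Proof of Theorem~\ref{Th:Counter}]
Take two separate rectangles $R^-:=(0,3)\times(-1,0)$ and $R^+:=(0,3)\times(0,1)$ with coordinates $(u,v)$. Let $\kappa$ be one of the two permutations of $\{0,1,2\}$ with $\kappa(2)=0$, namely
\[
\kappa_1(i):=i+1\bmod3,\qquad\kappa_2(i):=2-i.
\]
For each $i$, glue the edge $(i,i+1)\times\{0\}$ of $R^-$ to the edge $(\kappa(i),\kappa(i)+1)\times\{0\}$ of $R^+$ by a translation. The rectangles and the three open edges form a surface $\Sigma_\kappa$. Let $Y:=(\R/\Z)^{d-2}$ be the flat torus, a point if $d=2$. Equip $\M_\kappa:=\Sigma_\kappa\times Y$ with the flat metric $g_0:=\rd u\,\rd v-|\rd y|^2$, time-oriented by $\partial_u+\partial_v$.

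The function $v$ strictly increases along future timelike curves. Within $R^-\times Y$ or $R^+\times Y$, the edges included, two points are chronologically related if and only if
\begin{equation}\label{Eq:Flat}
\Delta u>0,\qquad\Delta v>0,\qquad\Delta u\,\Delta v>\operatorname{dist}_Y(y,\tilde y)^2,
\end{equation}
where $y$ and $\tilde y$ are their components in $Y$.

\emph{Distinction.} The set $I^+(x)$ determines $v_0:=v(x)$ as the infimum of $v$. Use the coordinates $x=(u_0,v_0,y_0)$ of $R^-$ if $v_0<0$ and those of $R^+$ if $v_0\geq0$. The part of $I^+(x)$ over that rectangle is given by \eqref{Eq:Flat}. On it, $u$ has infimum $u_0$, and $y\to y_0$ as $v\downarrow v_0$. So $I^+(x)$ determines $x$. The same argument applies to $I^-(x)$.

\emph{Chronology.} We claim that the restriction of $\ll$ to $(R^-\cup R^+)\times Y$ does not depend on $\kappa$. By \eqref{Eq:Flat}, only timelike curves from $p\in R^-\times Y$ to $q\in R^+\times Y$ need to be considered. Such a curve crosses exactly one edge. The edge $i=2$ is common to both spacetimes. If the curve crosses another edge, the crossing point has coordinates $(u^-,0,y)$ from below and $(u^+,0,y)$ from above, with $u^-<2$ and $u^+>1$. By \eqref{Eq:Flat}, we then also have $p\ll(5/2,0,y)$ over $R^-$ and $(1/2,0,y)\ll q$ over $R^+$. These two points are identified in both spacetimes, which proves the claim.

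\emph{Topology.} After removal of the three open edges, the boundary of $R^-$ has three components $P_i\ni(i,0)$, indexed modulo $3$. Define $Q_i$ likewise for $R^+$. Collapsing each component to a point turns the closed rectangles into triangles. So $\Sigma_\kappa$ is a closed surface, glued from two triangles, with its vertices removed. The gluing identifies $P_i$ with $Q_{\kappa(i)}$ and $P_{i+1}$ with $Q_{\kappa(i)+1}$. For $\kappa_1$ this only identifies $P_i$ with $Q_{i+1}$, and three vertices remain. For $\kappa_2$ it identifies $P_i$ with both $Q_{2-i}$ and $Q_{1-i}$, and one vertex remains. As $Y$ is compact and connected, $\M_{\kappa_1}$ has three ends and $\M_{\kappa_2}$ has one. They are not homeomorphic.

\emph{The conformal factor.} On both closed rectangles, define
\[
\rho(u,v):=(1-v^2)\big[\sin^2(\pi u)+\mathrm e^{-1/v^2}u(3-u)\big],
\]
where $\mathrm e^{-1/v^2}:=0$ at $v=0$. The first summand is $1$-periodic in $u$, and the second vanishes to infinite order at $v=0$. So $\rho$ is smooth on either $\Sigma_\kappa$. On the closed rectangles it vanishes exactly on the sets $P_i$ and $Q_i$. Hence $\rho>0$ on $\M_\kappa$, and $\{\rho\geq\varepsilon\}$ is compact for every $\varepsilon>0$. Also, there is $L>0$ with $|\Delta\rho|\leq L(|\Delta u|+|\Delta v|)$ on each rectangle.

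Choose $\chi\in C_c^\infty((1,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[4/3,5/3]$. Set
\[
\omega:=\sum_{n\geq1}2^{-n}\chi(2^n\rho)\cos\big(2\pi4^n(u+v)\big),\qquad g:=\mathrm e^{2\omega}g_0.
\]
The summands are smooth on either $\M_\kappa$, and their supports are disjoint and locally finite. Thus $g$ is smooth, has finite volume, and has the same chronology as $g_0$. The two metrics agree on the common set $(R^-\cup R^+)\times Y$ of full measure. So the two spacetimes are distinguishing and statistically equivalent.

\emph{Inextendibility.} Consider a point with
\begin{equation}\label{Eq:Peak}
4/3<2^n\rho<5/3,\qquad4^n(u+v)\in\Z.
\end{equation}
There $\rd\omega=0$ and $\omega=2^{-n}$. The scalar curvature of $g$ at this point has absolute value
\[
2(d-1)\,\mathrm e^{-2\omega}\,|4\,\partial_u\partial_v\omega|\geq8^n.
\]

Suppose $\M_\kappa$ is a proper open subset of a connected Lorentzian manifold. Take a boundary point $b$ and a nearby point $a$ timelike related to it. Either $a\in\M_\kappa$, or $a\notin\M_\kappa$ is timelike related to points of $\M_\kappa$ near $b$. In both cases there is a timelike curve $c$ on $[0,1]$ with $c([0,1))\subset\M_\kappa$ and $c(1)\notin\M_\kappa$.

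A final piece of $c|_{[0,1)}$ lies over a single rectangle, and $\rho\to0$ along it. For all large $n$, it therefore contains an open arc on which $4/3<2^n\rho<5/3$ and along which $\rho$ changes by $2^{-n}/3$. The coordinates $u$ and $v$ are monotone in the same direction. So $u+v$ changes by at least $2^{-n}/(3L)$ along this arc, which exceeds $4^{-n}$ for large $n$. Hence the arc contains a point with \eqref{Eq:Peak}. The scalar curvature is thus unbounded on the compact set $c([0,1])$, a contradiction.
\end{proof}

We close with the sharpness of the causality assumption in Theorem~\ref{Th:Main}.

\begin{example}[Causality is not enough]\label{Ex:Chain}
Let $d\geq3$, and let $\Lambda$ be a lattice in the $(u,y)$-space $\R\times\R^{d-2}$ which meets the $u$-axis only in $0$. Equip $(\R^{d-1}/\Lambda)\times(0,1)$ with $\rd u\,\rd v-|\rd y|^2$, where $v\in(0,1)$. A closed causal curve would have constant $v$ and hence be parallel to the $u$-axis. So this spacetime is causal.

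Every point of the torus has lifts with arbitrarily large $u$ and bounded $y$. Thus $p\ll q$ if and only if $v(p)<v(q)$, and almost every sample is a chain. The same is true after any conformal change of finite volume. The statistics therefore determine neither the dimension nor the local geometry.
\end{example}

\appendix

\section{Measured Lorentz--Gromov--Hausdorff convergence}\label{Sec:App}

Let $\mathscr M=(\M,\tau,\m)$ be a normalized bounded Lorentzian metric measure space in the sense of \cite{BS}. In particular, $\M$ is Polish, $\m$ is a Borel probability measure, and $\tau\colon\M^2\to[0,\infty)$ is bounded and continuous. The three convergences of \cite{BS} are defined as follows.
\begin{itemize}
\item \emph{Intrinsic convergence} is narrow convergence of all matrix laws of $\tau$.
\item The \emph{distortion distance} $\LD(\mathscr M,\mathscr M')$ is the infimum of all $\varepsilon>0$ for which some coupling $\pi$ of $\m$ and $\m'$ obeys $\pi^{\otimes2}[\{|\tau(x,y)-\tau'(x',y')|>\varepsilon\}]\leq\varepsilon$.
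\item The \emph{box distance} is the infimum of all $\varepsilon>0$ with the following property. There are Borel maps $\psi$ and $\psi'$ pushing Lebesgue measure on $[0,1]$ to $\m$ and $\m'$, and a Borel set $Q$ of measure at most $\varepsilon$, such that $|\tau(\psi(s),\psi(t))-\tau'(\psi'(s),\psi'(t))|\leq\varepsilon$ for all $s,t\notin Q$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Th:Stable}]
Distortion convergence implies intrinsic convergence by \cite[\S4.4]{BS}. Conversely, let $\mathscr M_n\to\mathscr M$ intrinsically. Proposition~\ref{Pr:Kernel}(i) applies to $w_n:=\tau_n/(1+\tau_n)$ and $w:=\tau/(1+\tau)$. If $\tau\leq L$, then $|\tau_n-\tau|>\varepsilon$ implies $|w_n-w|\geq\varepsilon/(1+L+\varepsilon)^2$. Markov's inequality gives $\LD(\mathscr M_n,\mathscr M)\to0$.

For the last assertion, let $\mathscr M$ consist of two points $a$ and $b$ of mass $1/2$, with $\tau(a,b)=1$. Let $\mathscr M_n$ consist of points $a_1,\dots,a_n,b_1,\dots,b_n$ of mass $1/(2n)$, with $\tau_n(a_i,b_j):=1+\delta_{ij}$. All other time separations vanish. These finite spaces distinguish points, and the reverse triangle inequality is vacuous. So they are bounded Lorentzian metric spaces.

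Sending $a_i$ to $a$ and $b_i$ to $b$ shows $\LD(\mathscr M_n,\mathscr M)\leq1/(4n)$. Now let $\varepsilon<1$, $Q$, and $\psi\colon[0,1]\to\M_n$ be admissible for the box distance. Since $\tau\leq1$ and $\tau_n(a_i,b_i)=2$, the set $Q$ contains $\psi^{-1}(a_i)$ or $\psi^{-1}(b_i)$ for each $i$. Its measure is thus at least $1/2$. So the box distance of $\mathscr M_n$ and $\mathscr M$ is at least $1/2$ for every $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bom} L.~Bombelli, \emph{Statistical Lorentzian geometry and the closeness of Lorentzian manifolds}, J. Math. Phys. \textbf{41} (2000), 6944--6958.

\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer, and R.~D.~Sorkin, \emph{Space-time as a causal set}, Phys. Rev. Lett. \textbf{59} (1987), 521--524.

\bibitem{BM} L.~Bombelli and D.~A.~Meyer, \emph{The origin of Lorentzian geometry}, Phys. Lett. A \textbf{141} (1989), 226--228.

\bibitem{BCL} C.~Borgs, J.~Chayes, and L.~Lov\'asz, \emph{Moments of two-variable functions and the uniqueness of graph limits}, Geom. Funct. Anal. \textbf{19} (2010), 1597--1619.

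\bibitem{Bra} M.~Braun, \emph{Spacetime reconstruction by order and number}, Classical Quantum Gravity \textbf{43} (2026), arXiv:2507.01907.

\bibitem{BS} M.~Braun and C.~S\"amann, \emph{Gromov's reconstruction theorem and measured Gromov--Hausdorff convergence in Lorentzian geometry}, arXiv:2506.10852.

\bibitem{BL} G.~Brightwell and M.~Luczak, \emph{The mathematics of causal sets}, arXiv:1510.05612.

\bibitem{CBG} Y.~Choquet-Bruhat and R.~Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. \textbf{14} (1969), 329--335.

\bibitem{Gro} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{HKM} S.~W.~Hawking, A.~R.~King, and P.~J.~McCarthy, \emph{A new topology for curved space-time which incorporates the causal, differential, and conformal structures}, J. Math. Phys. \textbf{17} (1976), 174--181.

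\bibitem{Jan} S.~Janson, \emph{Poset limits and exchangeable random posets}, Combinatorica \textbf{31} (2011), 529--563.

\bibitem{Jan13} S.~Janson, \emph{Graphons, cut norm and distance, couplings and rearrangements}, New York J. Math. Monographs \textbf{4}, 2013.

\bibitem{Kal} O.~Kallenberg, \emph{Probabilistic symmetries and invariance principles}, Springer, 2005.

\bibitem{Mad} N.~Madsen, \emph{On the uniqueness of embeddings of causal sets}, arXiv:2607.05840.

\bibitem{Mal} D.~B.~Malament, \emph{The class of continuous timelike curves determines the topology of spacetime}, J. Math. Phys. \textbf{18} (1977), 1399--1404.

\bibitem{Min19} E.~Minguzzi, \emph{Lorentzian causality theory}, Living Rev. Relativ. \textbf{22} (2019), no.~3.

\bibitem{Min26} E.~Minguzzi, \emph{Global hyperbolicity meets order completeness}, arXiv:2608.03476.

\bibitem{MS} E.~Minguzzi and S.~Suhr, \emph{Lorentzian metric spaces and their Gromov--Hausdorff convergence}, Lett. Math. Phys. \textbf{114} (2024).

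\bibitem{Mue} O.~M\"uller, \emph{On the Hauptvermutung of causal set theory}, arXiv:2503.01719.

\bibitem{PS} O.~Parrikar and S.~Surya, \emph{Causal topology in future and past distinguishing spacetimes}, arXiv:1102.0936.

\bibitem{Pen} R.~Penrose, \emph{Techniques of differential topology in relativity}, SIAM, 1972.

\end{thebibliography}

\end{document}
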